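\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title[Half-orbits and the fundamental group at infinity]{Half-orbits of $\mathbb{Z}$-actions and the fundamental group at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Building on work of Wright, Geoghegan and Guilbault proved the following. Suppose $\mathbb{Z}$ acts by covering transformations on a simply connected, one-ended, locally compact ANR whose fundamental group at infinity is pro-monomorphic. Then that fundamental group at infinity is stable, and free of finite rank.

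We give a short elementary proof that does not assume Wright's theorem. A neighborhood of infinity is covered by two open sets, the complements of the forward and backward half-orbits of a compactum. Freeness, finite rank and semistability all follow from one van Kampen argument for this cover.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a simply connected, one-ended, locally compact ANR, and let an infinite cyclic group $J=\langle j\rangle$ act on it by covering transformations. Assume that the fundamental group at infinity of $X$ is pro-monomorphic.\footnote{The terminology is recalled in \S\ref{Sec: background}.} There are two natural questions.

\medskip
\noindent\textbf{Question 1:} \emph{Which groups are needed to represent the fundamental group at infinity of $X$?}

\medskip
\noindent\textbf{Question 2:} \emph{Can the bonding maps be taken to be isomorphisms?}

\medskip
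\noindent\textbf{Concerning Question 1}
\medskip

The answer came from Wright's study of contractible open manifolds.

\begin{theorem}[{\cite[Th.~9.1]{Wr}; see also \cite[Th.~16.3.4]{Ge}}]\label{Th: Wright}
For $X$ as above, the fundamental group at infinity is represented by an inverse sequence of finitely generated free groups.
\end{theorem}

\noindent\textbf{Concerning Question 2}
\medskip

Theorem \ref{Th: Wright} leaves room for a sequence such as $\mathbb{Z}\xleftarrow{\times2}\mathbb{Z}\xleftarrow{\times2}\cdots$. Geoghegan and Guilbault ruled this out. Their theorem is the one we reprove.

\begin{theorem}[{\cite[Th.~1.2]{GG}}]\label{Th: main}
Suppose that $\mathbb{Z}$ acts by covering transformations on a simply connected, one-ended, locally compact ANR $X$, and that the fundamental group at infinity of $X$ is pro-monomorphic. Then, for every base ray, it is pro-isomorphic to a constant sequence $\{F,\operatorname{id}\}$ with $F$ free of finite rank.
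\end{theorem}

We know of three earlier proofs. The one in \cite{GG} starts from Theorem \ref{Th: Wright}. It obtains semistability by comparing $(J\backslash X)\times\mathbb{R}$ with the mapping torus of $j$, and then analyzing normal forms in an inverse sequence of HNN extensions. The other two are due to Geoghegan, Guilbault and Mihalik. In \cite{GGM1}, semistability is deduced from a general criterion for actions of finitely generated groups, and freeness still comes from Theorem \ref{Th: Wright}. In \cite{GGM2}, $X$ is replaced by a polyhedron and compared with a family of model spaces, giving a proper $2$-equivalence with the product of a tree and a line. This last route is the one presented in the survey \cite[\S2.3.2]{Mi}. Both \cite{GGM1} and \cite{GGM2} prove more than Theorem \ref{Th: main}, and we do not recover their additional generality.

The proof given here takes place entirely in $X$. It uses only point-set topology, elementary manipulation of paths, and the fundamental group of a finite graph. Theorem \ref{Th: Wright} is a consequence of it.

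\medskip
\noindent\textbf{Cutting an orbit in half}
\medskip

For a compactum $K\subseteq X$, define the \emph{half-orbits}
\[
K^{+}=\bigcup_{n\geq0}j^{n}K,\qquad K^{-}=\bigcup_{n\leq0}j^{n}K .
\]
Their union is the orbit $JK$, and their intersection is compact. So the open sets $X-K^{+}$ and $X-K^{-}$ together form a neighborhood of infinity, and they overlap in $X-JK$. When $K$ is large, a loop in either open set contracts far out in $X$. Killing such loops leaves a free group, which records only how a loop passes through the components of $X-JK$.

\begin{example}
Let $X=Y\times\mathbb{R}$, where $Y$ consists of $k+1$ rays issuing from a point $y$. Let $j$ be unit translation and $K=\{y\}\times[0,1]$. Then $K^{+}$ and $K^{-}$ are opposite half-lines with contractible complements, and $X-JK$ consists of $k+1$ open half-planes. Hence $X-K$ is homotopy equivalent to a graph with two vertices joined by $k+1$ edges. The same graph will appear in the general case.
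\end{example}

Several ingredients have been used before. The induction in Lemma \ref{Lem: ratchet} is that of Wright's Ratchet Lemma \cite{Wr}, which is usually applied to loops missing a whole orbit (see condition $(\ast)$ in \cite[\S3]{GGM1}). The finiteness in Lemma \ref{Lem: full} is a form of facts found in \cite[\S3]{GG} and \cite[\S5]{GGM1}. A two-vertex graph is used for $(J\backslash X)\times\mathbb{R}$ in \cite{GM} and \cite{GG}, and the picture of the end of $X$ as a suspension is from \cite{GGM2}. The simplification comes from noticing that Wright's induction needs only half of the orbit, so that it applies to each member of the above cover. We prove everything we use.

\medskip
\noindent\textbf{Layout}
\medskip

Conventions are fixed in \S\ref{Sec: background}. Two lemmas about half-orbits are proved in \S\ref{Sec: orbits}, the van Kampen argument is in \S\ref{Sec: neighborhoods}, and Theorem \ref{Th: main} is deduced in \S\ref{Sec: proof}.

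\section{Definitions and background}\label{Sec: background}

\subsection{Inverse sequences}
Inverse sequences of groups $\{G_i\}$ and $\{H_i\}$ are \emph{pro-isomorphic} if suitable subsequences can be interleaved as
\begin{equation}\label{ladder}
G_0\leftarrow H_1\leftarrow G_1\leftarrow H_2\leftarrow G_2\leftarrow\cdots,
\end{equation}
so that each composite of two consecutive arrows is a bonding map. We call $\{G_i\}$ \emph{pro-monomorphic}, \emph{semistable} or \emph{stable} if $\{H_i\}$ can be chosen with injective, surjective or bijective bonds, respectively.

\subsection{The end of $X$}
From now on $X$ satisfies the hypotheses of Theorem \ref{Th: main}. It is separable and has a metric $d$. The ANR hypothesis is used only for local path connectedness, which makes components of open sets open and path connected.

A set is \emph{bounded} if its closure is compact, and is a \emph{neighborhood of infinity} if its complement is bounded. ``Sufficiently large compactum'' means any compactum containing some fixed one. Being \emph{one-ended} means that $X$ is noncompact and has arbitrarily small connected neighborhoods of infinity. So the complement of a compactum has exactly one unbounded component, and this component is a neighborhood of infinity. Also,
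\begin{equation}\label{one end}
\text{if $A$ and $X-A$ are unbounded, then so is the frontier $\Fr A$,}
\end{equation}
since a connected neighborhood of infinity missing $\Fr A$ would lie in $A$ or in $X-A$.

Given a proper ray $r$, the \emph{fundamental group at infinity} is represented by the groups $G_i=\pi_1(N_i,r(t_i))$. Here $N_0\supseteq N_1\supseteq\cdots$ is any cofinal sequence of connected open neighborhoods of infinity, the $t_i$ increase, $r([t_i,\infty))\subseteq N_i$, and the bonds are given by inclusion and change of base point along $r$.

The pro-monomorphic hypothesis provides a compactum $C$, called a \emph{compact core}, with the following property.
\begin{itemize}
\item[(C)] \emph{Given a compactum $D$, every sufficiently large compactum $K$ is such that loops in $X-K$ which contract in $X-C$ also contract in $X-D$.}
\end{itemize}
Indeed, if the bonds of $\{H_i\}$ in (\ref{ladder}) are injective, an element of $G_{i+1}$ that dies in $G_1$ dies in $H_1$, hence in $H_{i+1}$, hence in $G_i$. So $C=X-N_1$ will do. We fix $C$ from now on.

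\subsection{The action}
As in \cite{GG}, the quotient by a group of covering transformations is understood to be Hausdorff. The action is then \emph{proper}: for compact $A$ and $B$, only finitely many $j^nA$ meet $B$.\footnote{Otherwise $x_i\to x$ and $j^{n_i}x_i\to y$ with the $n_i$ distinct. The Hausdorff condition gives $y=j^mx$ for some $m$. A neighborhood of $x$ disjoint from its other translates then forces $n_i=m$ for large $i$.} For a compactum $K$ this has three consequences.
\begin{itemize}
\item $K^{+}$, $K^{-}$ and $JK$ are closed, being locally finite unions of compacta.
\item If $A$ is compact and $n$ is large, then $j^{-n}A$ misses $K^{+}$ and $j^nA$ misses $K^{-}$.
\item $K^{+}\cap K^{-}$ is compact, since $j^mK$ meets $j^{-n}K$ for only finitely many pairs $m,n\geq0$. It contains $K$.
\end{itemize}

\section{Orbits and half-orbits of compact sets}\label{Sec: orbits}

Call a loop \emph{$K$-loose} if it misses at least one of $K^{+}$ and $K^{-}$.

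\begin{lemma}\label{Lem: ratchet}
Let $D$ be compact. For every sufficiently large compactum $K$, all $K$-loose loops contract in $X-D$.
\end{lemma}

\begin{proof}
Enlarge $D$ to contain $j^{-1}C\cup jC$, and take $K$ as in (C). By symmetry it is enough to treat a loop $\gamma$ that misses $K^{+}$. Then $\gamma_n=j^{-n}\gamma$ misses $K$ for every $n\geq0$. Since $\gamma$ bounds a singular disk in $X$, properness shows that $\gamma_n$ contracts in $X-D$ for large $n$. If $n\geq1$ and $\gamma_n$ contracts in $X-D$, then $\gamma_{n-1}=j\gamma_n$ contracts in $X-jD\subseteq X-C$, and therefore in $X-D$ by (C). Descending to $n=0$ proves the lemma.
\end{proof}

A set is \emph{$J$-bounded} if it lies in $JL$ for some compact $L$. Call a nonempty compactum $K$ \emph{full} if no component of $X-JK$ is $J$-bounded.

\begin{lemma}\label{Lem: full}
Every compactum lies in a full one. If $K$ is full, then
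\begin{enumerate}
\item $X-JK$ is nonempty and has finitely many components, and
\item any two points of $X-JK$ can be joined by a path missing $K^{+}$, and also by a path missing $K^{-}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be any nonempty compactum, let $L$ be a compact neighborhood of $K$, and put $S=L-J(\Int L)$. Then $S$ is a compact subset of $X-JK$, so the set $\mathcal{W}$ of components of $X-JK$ that meet $S$ is finite. For every component $W$ of $X-JK$,
\begin{equation}\label{frontier}
\Fr(W-JL)\subseteq W\cap JS.
\end{equation}
To see this, note that a point of the frontier lies outside $J(\Int L)\supseteq JK$, so it belongs to $\overline{W}-JK=W$. It is not in the open set $W-JL$, so it is in $JL-J(\Int L)=JS$.

If $W\not\subseteq JL$, the frontier in (\ref{frontier}) is nonempty because $X$ is connected, and so $W$ has a translate in $\mathcal{W}$. As $\mathcal{W}$ is finite, the union $T$ of $JK$ with all the $J$-bounded components of $X-JK$ lies in $JL'$ for some compact $L'\supseteq K$. Now $T$ is closed and $J$-invariant. Thus $T\cap L'$ is a compactum that contains $K$ and has orbit $T$, so it is full.

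Suppose now that $K$ is full.

(1) The set $K^{+}$ and its complement are both unbounded. If $X=JK$, then $\Fr K^{+}$ lies in the compactum $K^{+}\cap K^{-}$, contrary to (\ref{one end}). So $X-JK$ is nonempty. For each of its components $W$, the set $W-JL$ is unbounded by fullness, and its complement contains the unbounded set $JK$. By (\ref{one end}) and (\ref{frontier}), $W\cap JS$ is unbounded, so $j^nW\in\mathcal{W}$ for infinitely many $n$. Two of these translates must coincide. Hence every orbit of components is finite and meets the finite set $\mathcal{W}$, which proves (1).

(2) By (1), some $j^m$ with $m>0$ preserves every component of $X-JK$. Join the two points by a path $\omega$ in $X$, and let $n$ be a large multiple of $m$. Then $j^{-n}\omega$ misses $K^{+}$, and its endpoints can be joined in $X-JK$ to the corresponding endpoints of $\omega$. For $K^{-}$ use $j^n\omega$.
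\end{proof}

\section{Half-orbit neighborhoods of infinity and their fundamental groups}\label{Sec: neighborhoods}

For a full compactum $K$, let $N(K)$ be the unbounded component of
\[
X-(K^{+}\cap K^{-})=(X-K^{+})\cup(X-K^{-}).
\]
It is a connected open neighborhood of infinity that misses $K$. It contains $X-JK$, all of whose components are unbounded.

For $p\in N(K)$, let $F(K,p)$ be the quotient of $\pi_1(N(K),p)$ obtained by killing every element that is freely homotopic in $N(K)$ to a $K$-loose loop. Change of base point isomorphisms descend to these quotients. If $L\supseteq K$ is also full, then $N(L)\subseteq N(K)$ and $L$-loose loops are $K$-loose. So for $p\in N(L)$, inclusion induces a homomorphism $F(L,p)\to F(K,p)$.

\begin{proposition}\label{Prop: free}
Let $K\subseteq L$ be full compacta, possibly equal, and let $p\in N(L)$. If $X-JK$ has $k+1$ components, then $F(K,p)$ is free of rank $k$, and $F(L,p)\to F(K,p)$ is surjective.
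\end{proposition}

\begin{proof}
Moving $p$ along a path in $N(L)$ affects neither assertion, so assume $p\in X-JL$. Let $W_0,\dots,W_k$ be the components of $X-JK$, with $p\in W_0$. None is $J$-bounded, so we can pick $x_s\in W_s-JL$, with $x_0=p$. By Lemma \ref{Lem: full}(2) there are paths $\alpha_s$ missing $L^{+}$ and $\beta_s$ missing $L^{-}$, both from $p$ to $x_s$. Take $\alpha_0$ and $\beta_0$ constant. The loops
\[
\ell_s=\alpha_s\beta_s^{-1}
\]
lie in $N(L)$, and $\ell_0$ is constant. Both assertions will follow once we show that $\ell_1,\dots,\ell_k$ represent a free basis of $F(K,p)$.

\emph{They generate.} A loop in $N(K)$ based at $p$ can be cut into finitely many paths that lie alternately in $X-K^{+}$ and $X-K^{-}$. Each cut point then lies in some $W_s$. By inserting a detour in $W_s$ to $x_s$ and back, we may assume that each piece $\sigma$ runs from some $x_s$ to some $x_t$. The loop is then homotopic to the product of the corresponding loops $\alpha_s\sigma\alpha_t^{-1}$. If $\sigma$ misses $K^{+}$, this factor is $K$-loose. If $\sigma$ misses $K^{-}$, then
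\[
\alpha_s\sigma\alpha_t^{-1}\simeq\ell_s\,(\beta_s\sigma\beta_t^{-1})\,\ell_t^{-1},
\]
and the middle loop is $K$-loose. So each factor equals $1$ or $\ell_s\ell_t^{-1}$ in $F(K,p)$.

\emph{They satisfy no relation.} Let $\Theta$ be the graph with vertices $v^{+},v^{-}$ and edges $e_0,\dots,e_k$, each a copy of $[0,1]$ running from $v^{+}$ to $v^{-}$. The function
\[
u(x)=\frac{d(x,K^{+})}{d(x,K^{+})+d(x,K^{-})}
\]
is continuous on $N(K)$. It equals $0$ exactly at points of $K^{+}$, and $1$ exactly at points of $K^{-}$. Since the $W_s$ are open, we get a continuous map $f:N(K)\to\Theta$ by sending $N(K)\cap K^{\pm}$ to $v^{\pm}$, and $x\in W_s$ to the point $u(x)$ of $e_s$.

A $K$-loose loop is carried into $\Theta-\{v^{+}\}$ or $\Theta-\{v^{-}\}$, and both sets are contractible. So $f$ induces a homomorphism $F(K,p)\to\pi_1(\Theta,f(p))$. The loop $f\ell_s$ travels from $e_0$ to $e_s$ in the first of these sets and returns in the second. It is therefore homotopic to the circuit $e_0\cup e_s$ based at $f(p)$. For $1\leq s\leq k$ these circuits form a free basis of $\pi_1(\Theta,f(p))$, so no nontrivial reduced word in $\ell_1,\dots,\ell_k$ is trivial in $F(K,p)$.
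\end{proof}

\section{Proof of Theorem \ref{Th: main}}\label{Sec: proof}

Choose full compacta $K_0\subseteq K_1\subseteq\cdots$ whose interiors cover $X$, with $C\subseteq K_0$, and write $N_i=N(K_i)$. Applying Lemma \ref{Lem: ratchet} and (C) to the compactum $D=X-N_{i-1}$, we may take each $K_i$ with $i\geq1$ so large that
\begin{itemize}
\item[(a)] every $K_i$-loose loop contracts in $N_{i-1}$, and
\item[(b)] every loop in $N_i$ that contracts in $X-C$ contracts in $N_{i-1}$.
\end{itemize}
The $N_i$ are cofinal because $N_i$ misses $K_i$. Given any proper ray, choose base points $p_i$ along it as in \S\ref{Sec: background}, and put $G_i=\pi_1(N_i,p_i)$ and $F_i=F(K_i,p_i)$. By (a), the bond $G_i\to G_{i-1}$ factors through the quotient $F_i$. This gives a sequence
\[
G_0\leftarrow F_1\twoheadleftarrow G_1\leftarrow F_2\twoheadleftarrow G_2\leftarrow F_3\twoheadleftarrow\cdots,
\]
so $\{G_i\}$ is pro-isomorphic to $\{F_i\}_{i\geq1}$. The composite $F_{i+1}\to F_i$ is induced by inclusion and change of base point. By Proposition \ref{Prop: free}, it is a surjection between free groups of finite rank.

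It is also injective. Suppose $x\in F_{i+1}$ dies in $F_i$, where $i\geq1$. Both maps $G_{i+2}\to F_{i+2}\to F_{i+1}$ are onto, so $x$ is the image of some $g\in G_{i+2}$. Since $g$ dies in $F_i$, it dies in $G_0$, and a loop representing it contracts in $N_0\subseteq X-C$. By (b), $g$ dies in $G_{i+1}$, and so $x=1$.

Thus $F_1\leftarrow F_2\leftarrow\cdots$ is a sequence of isomorphisms between free groups of finite rank, and it represents the fundamental group at infinity of $X$. \qed

\begin{remark}
Any sufficiently large full compactum $K$ can serve as $K_1$. So the rank of $F$ is one less than the number of components of $X-JK$. In particular, it does not depend on the base ray.
\end{remark}

\end{document}
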